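# Marginal Fermi liquid behavior of the compactified Anderson single-impurity model at all interaction strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature behavior of the compactified (O(3) symmetric) Anderson impurity model, in the wide-band limit, for every interaction $U\neq0$. No series is truncated and no fixed point is assumed. The Pfaffian expansion of Zhang and Hewson is shown to describe an Ising ferromagnet in imaginary time, for which we derive two exact identities. The first, combined with the symmetry among the three hybridized Majorana fermions, proves that the impurity spin correlation is asymptotically a positive multiple of $\pi T/\sin\pi T\tau$. The spin susceptibility therefore diverges as $\ln(1/T)$, with no $\ln^2T$ term. The second expresses the conduction electron t-matrix through the distribution of the time-averaged impurity moment. It gives a marginal Fermi liquid self energy and an impurity resistivity $\rho(T)=\rho(0)[1-\pi^3u^2T/8\Delta+o(T)]$. The coupling $u$ is finite, positive and nondecreasing in $|U|$, and reduces to $|U|/\pi\Delta$ at weak coupling. The Majorana zero mode keeps a nonzero weight for all $U$.

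## I. Introduction

A resistivity linear in temperature is one of the best known departures from Fermi liquid (FL) theory. The marginal-FL phenomenology [1] traces it to a fluctuation spectrum whose only low-energy scale is the temperature. Impurity models offer a setting in which such a connection might be established from a microscopic Hamiltonian. The two-channel Kondo model has the required spin fluctuations [2–4], but its resistivity varies as $\sqrt T$ [3].

The compactified Anderson model of Coleman and Schofield [5,6] has a Majorana zero mode already at $U=0$. Zhang and Hewson [7] expanded it in Pfaffian determinants and found a marginal-FL self energy and a linear resistivity at second order in $\bar U=U/\pi\Delta$. Their sum of leading logarithms limited these results to $\bar U\ll1$ and $T>T_c=\Delta\exp(-1/9\bar U^2)$.

Bulla, Hewson and Zhang [8] then found further logarithmic terms, which reverse the conclusion that the weak-coupling limit is unstable. Numerical renormalization group (NRG) studies found the $U=0$ fixed point at both small and large $U$ [8,9]. Bradley *et al.* [10] computed the $T=0$ spectra, including the $|\omega|$ cusp and the zero-mode weight, and interpreted them by renormalized perturbation theory. The accepted picture thus rests on numerical evidence and on expansions about a fixed point that is taken as given. We know of no proof of it, even for small $U$.

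In this paper we prove the marginal-FL laws for every $U\ne0$, with their finite-temperature scaling forms. The new ingredients are two identities, Eqs. (21) and (23), and the way they combine with the symmetry of the model. Several of our tools are borrowed. The mapping of an impurity onto an inverse-square Ising chain is due to Anderson and Yuval [11]. Spohn and Dümcke [12] applied correlation inequalities to such a chain in the spin-boson problem. Pairing two Ising models into one complex fermion is the doubling method of Ref. [13].

The paper is organized in the following way. Section II defines the model and states the results. Section III derives the identities for the unperturbed Hamiltonian, and section IV transfers them to the interacting model. Section V treats the susceptibilities. Section VI treats the self energy, the resistivity and the zero mode. Section VII discusses the scope of the results.

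## II. The model Hamiltonian

With Majorana operators normalized by $\{d_\alpha,d_{\alpha'}\}=\delta_{\alpha\alpha'}$, the model is $H=H_0+H_I$, where

$$H_0=it\sum_n\sum_{\alpha=0}^3\Psi_\alpha(n+1)\Psi_\alpha(n)+iV\sum_{\alpha=1}^3\Psi_\alpha(0)d_\alpha,\qquad H_I=Ud_1d_2d_3d_0. \tag{1}$$

As in Ref. [7] we take the wide-band limit, in which the unperturbed propagator of $d_1,d_2,d_3$ is $1/(i\omega_n+i\Delta\,{\rm sgn}\,\omega_n)$, with $\omega_n=(2n+1)\pi T$. Put $\gamma_\alpha=\sqrt2d_\alpha$ and

$$s=-i\gamma_1\gamma_2,\qquad \sigma=i\gamma_0\gamma_3,\qquad H_I=-\lambda s\sigma,\qquad \lambda=U/4. \tag{2}$$

The impurity spin and charge operators are $S_d^z=(s+\sigma)/4$ and $n_d=(s-\sigma)/4$. The map $d_0\to-d_0$ exchanges them and reverses $U$, so we take $U>0$. We define

$$C(\tau)=\langle s(\tau)s(0)\rangle,\quad M(\tau)=\langle s(\tau)\sigma(0)\rangle,\quad D(\tau)=\langle\sigma(\tau)\sigma(0)\rangle,\quad r(\tau)=\frac{\sin\pi T\tau}{\pi T}. \tag{3}$$

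The t-matrix is proportional to the propagator of $d_1$, which has the standard spectral representation [14]

$$G_{\rm vec}(z)=\frac1{z+i\Delta-\Sigma(z)},\qquad \Sigma(z)=-\frac1\pi\int\frac{{\rm Im}\Sigma(\omega)\,d\omega}{z-\omega}\qquad({\rm Im}\,z>0). \tag{4}$$

Here $-{\rm Im}\Sigma(\omega)d\omega$ is an even positive measure. Hence $\Lambda(\omega)=1+\Delta\,{\rm Im}G_{\rm vec}(\omega)$, the deviation from the unitarity limit, is even and lies in $[0,1]$.

For a host with a finite, energy-independent relaxation time, the Kubo formula of Ref. [7] gives, to first order in the impurity concentration, the impurity resistivity

$$\rho(T)=\rho_u\int d\omega\left(-\frac{\partial f}{\partial\omega}\right)[1-\Lambda(\omega)]. \tag{5}$$

Here $f$ is the Fermi function and $\rho_u$ is the unitarity value.

We shall prove that for every $U>0$ there are numbers $0<u\le v<\infty$, depending only on $\bar U$, with the following properties.

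**(a)** As $\tau\to\infty$, uniformly in $\beta=1/T\ge2\tau$,

$$\frac{\pi\Delta}2\,r(\tau)\,\big(C,M,D\big)(\tau)\to(u^2,uv,v^2). \tag{6}$$

The static susceptibilities of $S_d^z$ and $n_d$ as $T\to0$ are therefore

$$\chi_{\rm spin,\,charge}=\frac{(v\pm u)^2+o(1)}{4\pi\Delta}\ln\frac\Delta T. \tag{7}$$

**(b)** Both $u$ and $v$ are nondecreasing in $U$. As $U\to0$, $u/\bar U\to1$ and $v\to1$.

**(c)** As $T\to0$,

$$-{\rm Im}\Sigma(\omega)\simeq\Delta\Lambda(\omega)\simeq\frac\pi2u^2\,\omega\coth\frac\omega{2T}. \tag{8}$$

The sign $\simeq$ means that the integrals against $\varphi(\omega/T)$ differ by $o(T^2)$, for every continuous $\varphi$ with $\nu^4\varphi(\nu)\to0$ at infinity. Moreover, for fixed $n$,

$$\Sigma(i\omega_n)=-i\omega_n[u^2+o(1)]\ln(\Delta/T), \tag{9}$$

and the resistivity is

$$\rho(T)=\rho_u\left[1-\frac{\pi^3}8u^2\frac T\Delta+o(T)\right]. \tag{10}$$

**(d)** The zero mode survives:

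$$\liminf_{T\to0}\ \min_{0\le\tau\le\beta}\langle d_0(\tau)d_0(0)\rangle>0. \tag{11}$$

From now on $\Delta=1$. Times lie on a circle of length $\beta$, and $|t|$ is the distance on this circle, so that $2|t|/\pi\le|r(t)|\le|t|$. Constants $K$ may depend on $U$, but not on $\beta$ or on the times. We write $\langle F;F'\rangle$ for a covariance and $\|F\|_p=\langle|F|^p\rangle^{1/p}$.

## III. The unperturbed Hamiltonian

### A. Pfaffians as Ising correlations

For $\alpha=1,2,3$ and $0<\tau<\beta$,

$$g(\tau)=\langle\gamma_\alpha(\tau)\gamma_\alpha(0)\rangle_0=\int\frac{d\epsilon}{\pi(1+\epsilon^2)}\frac{\cosh\epsilon(\tau-\beta/2)}{\cosh(\beta\epsilon/2)}=4T\sum_{n\ge0}\frac{\sin\omega_n\tau}{\omega_n+1}. \tag{12}$$

The integral shows that $g$ is at least its $T=0$ value, and that

$$1-g(\tau)\le K|\tau|^{3/4},\qquad r(\tau)g(\tau)\le2/\pi,\qquad r(\tau)g(\tau)\to2/\pi\quad(|\tau|\to\infty). \tag{13}$$

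The time-ordered average of $\gamma_\alpha$ at times $X=\{t_1<\dots<t_{2k}\}$ is $P(X)={\rm Pf}[g(t_j-t_i)]_{i<j}$. For $\gamma_0$ it is 1. Odd averages vanish.

Call a family of $\pm1$ random variables *ferromagnetic* if its moments are limits of spin correlations of finite Ising models with non-negative pair couplings and no field.

The $P(X)$ are the moments of such a family. Indeed, approximate the Lorentzian in (12) by a symmetric measure with an even number of atoms. Tridiagonalization realizes this measure at the end of a finite Majorana chain. The Jordan–Wigner transformation turns the chain into a ferromagnetic transverse-field Ising chain whose end spin is $\gamma_\alpha$. The Trotter formula then gives a classical ferromagnet.

The limiting process is continuous in probability by (13), so time integrals are limits of Riemann sums. Let $\sigma_1,\sigma_2,\sigma_3$ be independent copies of it. In the $H_0$ ensemble the operators $s$ and $\sigma$ are independent, with time-ordered moments $P(X)^2$ and $P(X)$. We may therefore identify

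$$s(t)=\sigma_1(t)\sigma_2(t),\qquad\sigma(t)=\sigma_3(t).$$

### B. Properties of the product $\sigma_1\sigma_2$

Write $n=(1+s)/2$. For the arc $I$ running forward from $\tau$ to $\tau'$, define

$$\Phi_I[s]=[1-n(\tau)][1-n(\tau')]\exp\left[-2\int_Idt\int_{I^c}dt'\,\frac{n(t)n(t')}{r(t-t')^2}\right]. \tag{14}$$

Let $s^I$ denote $s$ with its sign reversed on $I$. For $0<\zeta<1$ let $p_\zeta(t)=T\sum_{k}\zeta^{|k|}e^{2\pi ikTt}$ be the Poisson kernel, and put $\bar s=\int p_\zeta(t)s(t)dt$.

The rest of this section proves three facts. First, $s$ is itself ferromagnetic. Second,

$$\langle\sigma_1(\tau)\sigma_1(\tau')F[s]\rangle_0=\big\langle(\Phi_I[s]+\Phi_I[-s])F[s]\big\rangle_0. \tag{15}$$

Third,

$$\Big\langle\cos^2\frac{\pi\bar s}2\,F[s]\Big\rangle_0=\pi\iint d\tau\,d\tau'\,p_\zeta(\tau)p_\zeta(\tau')\,|r(\tau'-\tau)|\,\big\langle\Phi_I[s]F[s^I]\big\rangle_0. \tag{16}$$

Here $F$ is a product of finitely many values of $s$, or a uniformly convergent series of integrals of such products. In this section $\beta$ is fixed.

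### C. Discrete time

Divide the circle into an even number $N$ of cells of length $a=\beta/N$. On the cell boundaries define the antisymmetric matrix

$$B_{xx'}=\frac{\kappa}{r(x'-x)},\qquad B_{xx}=0,\qquad\kappa=\frac{a^2}{2\pi}.$$

Give a configuration of cell spins with domain walls at $Y$ the weight ${\rm Pf}B_Y$. This is non-negative, since by (13) it is a limit of positive multiples of $P$ when $\beta$ and all times are scaled to infinity.

We first check that this model converges to $\sigma_1$. Attach Gaussian Grassmann variables $\psi_t$ to the cell centers and boundaries, with contraction $S_{tt'}={\rm sgn}(t'-t)$. For an even set $X$ of centers, $\langle\psi_X\psi_Y\rangle$ is the sign of the permutation that orders the times. This is the product of the spins on $X$ when the walls are at $Y$. Since

$$\sum_Y{\rm Pf}B_Y\,\psi_Y=\exp\sum_{x<x'}B_{xx'}\psi_x\psi_{x'},$$

the spin correlations are Pfaffians of $g_N=S+SB(1-SB)^{-1}S$.

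Let $\theta=a\omega_n\in(0,\pi)$. The Fourier transform of $S$ is $i\cot(\theta/2)$ between points of the same kind, and $i/\sin(\theta/2)$ between centers and boundaries. That of $B$ is $ib$, with $b=a(\pi-\theta)/2\pi$, because $\sum_{j=1}^{N-1}\sin(j\theta)/\sin(\pi j/N)=N-2n-1$. Hence

$$1-g_N(t)=\frac2N\sum_{0<\theta<\pi}\frac{b\,\sin\omega_nt}{\sin^2(\theta/2)\,[1+b\cot(\theta/2)]}. \tag{17}$$

Each term, including the factor $2/N$, tends to $4T\sin(\omega_nt)/[\omega_n(\omega_n+1)]$ and is bounded by $\pi^2T|\sin\omega_nt|/\omega_n^2$. Thus $g_N\to g$ uniformly, and $1-g_N(t)\le K_\beta|t|^{3/4}$ uniformly in $N$.

Now take two independent copies. The probability that they share a wall is at most $N(K_\beta a^{3/4})^2\to0$. We condition on the absence of shared walls, which does not change the limit of any bounded expectation. The wall set $Y=\{x_1<\dots<x_{2k}\}$ of $s$ is then the disjoint union of the wall sets $Y_1,Y_2$ of the two copies.

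For charges $q_i=\pm1$ we have

$$\begin{aligned}W(Y,q)&\equiv{\rm Pf}\big[(1-q_iq_j)B_{x_ix_j}\big]\\&=\sum_{Y_1\sqcup Y_2=Y}\Big(\prod_{x_i\in Y_1}(-1)^iq_i\Big){\rm Pf}B_{Y_1}{\rm Pf}B_{Y_2}\\&=\delta_{\sum q_i,0}\,(2\kappa)^k\prod_{i<j}|r(x_j-x_i)|^{q_iq_j}.\end{aligned} \tag{18}$$

The second line is the expansion of the Pfaffian of a sum [15], and the third is Cauchy's determinant formula. Choose $q_i$ to be the jump of $n$ at $x_i$. These jumps alternate and $|Y_1|$ is even, so the signs in the second line are all $+1$. Thus $W(Y,q)$ is the weight of $s$.

This weight is ferromagnetic. Put $V_j=\ln|r(ja)|$ for $j\ne0$ and $V_0=\ln2\kappa$, and set $q=0$ at boundaries without a wall. Then $\ln W=\frac12\sum q_iq_jV_{i-j}$, where the sum runs over all boundaries. Summation by parts gives the coupling $\frac14(2V_j-V_{j+1}-V_{j-1})$ between cells $j$ apart. For $2\le j\le N-2$ it is positive by concavity of $\ln\sin$. For neighbors it is $\frac14\ln(\pi/2a)+o(1)>0$. This proves the first fact.

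To obtain (15), take $\tau,\tau'$ at cell centers, and let $q'$ be $q$ with the charges inside $I$ reversed. The sign in (18) becomes $(-1)^{|Y_1\cap I|}=\sigma_1(\tau)\sigma_1(\tau')$. The conditional average of this product, given $s$, is therefore $W(Y,q')/W(Y,q)$. It vanishes unless $s(\tau)=s(\tau')$, and otherwise equals

$$\exp\Big[-2\sum_{x_i\in I,\ x_j\notin I}q_iq_j\ln|r(x_i-x_j)|\Big].$$

If $n(\tau)=n(\tau')=0$, two integrations by parts with $(\ln|r|)''=-r^{-2}$ turn this into $\Phi_I[s]$. The other case gives $\Phi_I[-s]$. So (15) is exact in the conditioned discrete model.

To obtain (16), we use the classical exponential representation of a function with interlacing zeros and poles [16]. For ${\rm Im}\,z>0$ let

$$R(z)=\exp\Big[-\pi T\int n(t)\cot\pi T(z-t)\,dt\Big]=\pm\prod_ir(z-x_i)^{-q_i}.$$

At $z=iy$, with $\zeta=e^{-2\pi Ty}$, its argument is $\pi(1+\bar s)/2$. Both $R$ and $-1/R$ are periodic, real on the real axis, and have non-negative imaginary part above it. Their poles lie at the up-walls and the down-walls respectively, with residues of magnitude $w_i=\prod_{j\ne i}|r(x_i-x_j)|^{-q_iq_j}$. Expanding both in partial fractions and multiplying the imaginary parts gives

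$$\cos^2\frac{\pi\bar s}2=\pi^2\sum_{q_i=1,\ q_j=-1}p_\zeta(x_i)p_\zeta(x_j)w_iw_j.$$

By (18),

$$w_iw_jW(Y,q)=2\kappa\,|r(x_i-x_j)|\,W(Y\setminus\{x_i,x_j\},q).$$

This removal of a pair of walls is the device used to measure Green functions in the hybridization expansion [17]. Let $I$ run from $x_i$ to $x_j$, and put $\tilde s=s^I$. Then $\tilde s=-1$ on both sides of $x_i$ and $x_j$. By the preceding calculation, the last $W$ is the weight of $\tilde s$ times $\Phi_I[\tilde s]$. Summing over $\tilde s$, $x_i$ and $x_j$, with $2\pi^2\kappa=\pi a^2$, gives the Riemann sum for (16).

### D. The continuum limit

Let $\Phi_I^\delta$ be (14) with the pairs $|t-t'|<\delta$ omitted. An omitted pair straddles an endpoint of $I$. It contributes only if $s(t)$ differs from the value of $s$ at that endpoint, which has probability $O(|t-t'|^{3/4})$. Therefore, uniformly in $N$,

$$\langle|\Phi_I^\delta-\Phi_I|\rangle=O\Big(\int_0^\delta w\cdot w^{3/4}\cdot w^{-2}\,dw\Big)=O(\delta^{3/4}). \tag{19}$$

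At fixed $\delta$, all factors in (15) and (16) expand in uniformly convergent series of integrated moments. These moments converge by (17). Letting $N\to\infty$ and then $\delta\to0$ proves both identities.

## IV. Exact formalism of the model Hamiltonian

### A. Partition function and correlation functions

Since $0\le P\le1$, the expansion in $\lambda$ converges absolutely at every finite $\beta$. The Pfaffian series of Ref. [7] becomes

$$\frac Z{Z_0}=\sum_k\lambda^{2k}\int_{t_1<\dots<t_{2k}}P(X)^3\,dX=\Big\langle e^{\lambda\int E(t)dt}\Big\rangle_0,\qquad E=s\sigma=\sigma_1\sigma_2\sigma_3. \tag{20}$$

The correlations of $s$ and $\sigma$ are averages with the same positive weight.

This weight has two useful descriptions. In terms of $s$ and $\sigma$ it is a ferromagnet with *pair* couplings. In terms of $\sigma_1,\sigma_2,\sigma_3$ it is invariant under permutations.

Write $C_{00}=D$, $C_{01}=C_{10}=M$ and $C_{11}=C$. We use $s=\sigma_3E$, exchange $\sigma_3$ with $\sigma_1$, and apply (15). The two terms are equal by the symmetry $(s,\sigma)\to(-s,-\sigma)$. With $I=(0,\tau)$ this gives the first identity,

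$$\boxed{\,C_{ij}(\tau)=2\big\langle\Phi_I[s]\,E(0)^iE(\tau)^j\big\rangle.\,} \tag{21}$$

### B. Single-particle Green functions

Both $\gamma_0$ and $\gamma_1$ anticommute with $H_I$. In the expansion of their propagators, each vertex inside $I$ therefore changes sign. With $\mu_I=\exp(-2\lambda\int_IE)$,

$$\langle\gamma_0(\tau)\gamma_0(0)\rangle=\langle\mu_I\rangle,\qquad{\cal G}(\tau)\equiv\langle\gamma_1(\tau)\gamma_1(0)\rangle=\langle\sigma_1(0)\sigma_1(\tau)\mu_I\rangle=2\langle\Phi_I\mu_I\rangle. \tag{22}$$

In (16) take $F[s]$ to be the average of $e^{\lambda\int s\sigma}$ over $\sigma$. Replacing $s$ by $s^I$ inserts $\mu_I$, so

$$\Big\langle\cos^2\frac{\pi\bar s}2\Big\rangle=\frac\pi2\int_0^\beta p_x(\tau)\,r(\tau)\,{\cal G}(\tau)\,d\tau,\qquad x=\zeta^2.$$

For $n\ge0$ define

$$L_n=1-iG_{\rm vec}(i\omega_n)=1-\frac12\int_0^\beta{\cal G}(\tau)\sin\omega_n\tau\,d\tau=\frac1\pi\int\frac{\omega_n\Lambda(\omega)}{\omega_n^2+\omega^2}\,d\omega.$$

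The Fourier coefficients of $\frac\pi2r{\cal G}$ are $1-L_0$ at zero frequency and $(L_{k-1}-L_k)/2$ at the frequencies $\pm2\pi kT$. Summing them gives the second identity,

$$\boxed{\,(1-x)\sum_{n\ge0}x^nL_n=\Big\langle\sin^2\frac{\pi\bar s}2\Big\rangle.\,} \tag{23}$$

It holds for all $U$ and $T$, and extends to $x=0$ by continuity.

### C. Correlation inequalities

We use three theorems on finite Ising models with spins $\phi_j$. They pass to the limits considered here. A product of spins is written $\phi_A$.

For non-negative couplings among any number of spins, the Griffiths inequalities [18] state that

$$\langle\phi_A\rangle\ge0,\qquad\langle\phi_A\phi_{A'}\rangle\ge\langle\phi_A\rangle\langle\phi_{A'}\rangle. \tag{24}$$

In particular, correlations increase with each coupling.

For non-negative pair couplings in zero field, Newman's inequality [19] is

$$\langle\phi_1\cdots\phi_{2k}\rangle\le\sum_{j\ge2}\langle\phi_1\phi_j\rangle\Big\langle\prod_{l\ne1,j}\phi_l\Big\rangle. \tag{25}$$

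It implies $\langle\xi^{2k}\rangle\le(2k-1)!!\langle\xi^2\rangle^k$ for any linear combination $\xi$ of spins with non-negative coefficients. Applied twice, it gives

$$0\le\langle\phi_A;E(t)\rangle\le\sum_{j,l\in A,\ j\ne l}\langle\phi_js(t)\rangle\langle\phi_l\sigma(t)\rangle. \tag{26}$$

Finally, for the same models, suppose $F$ and $F'$ have Lipschitz constants $F_j$ and $F'_j$ in the spin $\phi_j$. The functions $\sum F_j\phi_j\pm F$ are increasing, and the FKG inequality yields [20]

$$|\langle F;F'\rangle|\le\sum_{j,l}F_jF'_l\langle\phi_j\phi_l\rangle. \tag{27}$$

Switching off the interaction outside a unit interval, and keeping the first-order term in the numerator, we get $\langle E\rangle\ge\lambda e^{-\lambda}\int_0^1g^3$. So $\langle E\rangle\ge E_*>0$ uniformly in $\beta\ge1$. Since $s=\sigma E$ and $\sigma=sE$, (24) gives

$$E_*^2D\le C\le D/E_*^2,\qquad D\ge g,\qquad C\ge g^2. \tag{28}$$

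The last bound and (13) show that the estimate (19) also holds in the interacting model, uniformly in $\beta$.

## V. Spin and charge susceptibilities

### A. Separation of the long times

If $n$ is replaced by its mean $1/2$ at long distances, (14) becomes proportional to $1/r(\tau)$. We now control the error in this replacement.

Let $1\le\ell\le\tau\le\beta/2$. The pairs in $I\times I^c$ at distance greater than $\ell$ satisfy

$$\iint_{>\ell}\frac{dt\,dt'}{r(t-t')^2}=2\int_\ell^{\beta/2}\frac{\min(w,\tau)}{r(w)^2}\,dw=2\ln\frac{r(\tau)}{c_\ell},$$

where $c_\ell=r(\ell)\exp(-\pi T\ell\cot\pi T\ell)\le\ell$. For any $m\in[-1,1]$ we can therefore write, exactly,

$$\Phi_I=O_\ell(0)O_\ell(\tau)\left[\frac{c_\ell}{r(\tau)}\right]^{(1+m)^2}e^{-Q_\ell}, \tag{29}$$

with

$$O_\ell(\tau)=[1-n(\tau)]\exp\Big[-2\iint_{t<\tau<t'<t+\ell}\frac{n(t)n(t')}{r(t-t')^2}\,dt\,dt'\Big]\in[0,1],$$

$$Q_\ell=2\iint_{>\ell}\frac{n(t)n(t')-\bar n^2}{r(t-t')^2}\,dt\,dt',\qquad\bar n=\frac{1+m}2.$$

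Let $f_t(t')=r(t-t')^{-2}$ when exactly one of $t,t'$ is in $I$ and $|t-t'|>\ell$, and let it vanish otherwise. From $nn'-\bar n^2=n(n'-\bar n)+\bar n(n-\bar n)$ we obtain

$$|Q_\ell|\le\int dt\,|\xi_t|,\qquad\xi_t=\int f_t(t')[s(t')-m]\,dt'.$$

Suppose that $s$ has mean $m$ and covariance at most $K|t|^{-\eta}$, with $0<\eta<1$. Put $w=\max\{\ell,\min(|t|,|t-\tau|)\}$. Then $\int f_t\le K/w$ and $f_t\le K/w^2$. Splitting the covariance integral at distance $w$ gives $\langle\xi_t^2\rangle\le Kw^{-2-\eta}$. Consequently

$$\int dt\,\|\xi_t\|_2\le K\ell^{-\eta/2}. \tag{30}$$

### B. Upper bounds

We first obtain some power-law decay. By (24), $D=\langle\sigma_1(0)\sigma_1(\tau)\rangle$ can only increase if an infinite field fixes $\sigma_3\equiv1$. The weight then becomes $e^{\lambda\int s}$, which describes a *non-interacting* resonant level at energy $-2\lambda$. Its Lorentzian spectral density gives, at all temperatures,

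$$0\le m=\langle s\rangle\le m_*=\frac2\pi\arctan2\lambda<1,\qquad0\le\langle s(t);s(0)\rangle\le\min\Big\{1,\frac4{\pi^2r(t)^2}\Big\}.$$

By (15), $D$ is at most the average of $\Phi_I[s]+\Phi_I[-s]$ in this comparison model. We apply (29) to $\pm s$, with mean $\pm m$ and $\ell=\sqrt\tau$. Equation (30) holds with $\eta=1/2$, so $|Q_\ell|>1$ has probability at most $K\tau^{-1/8}$. On this event we use $\Phi_I\le1$. On its complement, $\Phi_I\le K\tau^{-(1-m_*)^2/2}$. With (28) we conclude that, in the interacting model,

$$C(\tau)\le K|\tau|^{-\eta},\qquad\eta=\min\{1/8,\ (1-m_*)^2/2\}>0. \tag{31}$$

Any positive exponent now improves itself. In the interacting model $m=0$, and (31) lets us use (30). Newman's inequality and Minkowski's inequality give $\|Q_\ell\|_{2k}\le K\sqrt k\,\ell^{-\eta/2}$ for all $k$. Summing the exponential series,

$$\langle e^{2|Q_\ell|}\rangle\le K,\qquad\|e^{Q_\ell}-1\|_2\le K\ell^{-\eta/2}. \tag{32}$$

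Taking $m=0$ and $\ell=1$ in (29), and then using (21), we find

$$\|r(\tau)\Phi_I\|_2\le K,\qquad0\le C_{ij}(\tau)\le\frac K{1+|\tau|}. \tag{33}$$

We may now take $\eta=1/2$ in (32). By monotonicity, the bound on $C_{ij}$ remains valid when the coupling is reduced anywhere on the circle. All constants below are therefore uniform for $0<\lambda\le1$.

### C. The asymptotic amplitudes

Let $\ell\ge4$ and $\ell^2\le\tau\le\beta/2$. By (29), $c_\ell O_\ell(0)O_\ell(\tau)=r\Phi_Ie^{Q_\ell}$. The Schwarz inequality, with (32) and (33), then gives

$$r(\tau)C_{ij}(\tau)=2c_\ell\big\langle(O_\ell E^i)(0)\,(O_\ell E^j)(\tau)\big\rangle+O(\ell^{-1/4}).$$

Omit from $O_\ell$ the pairs closer than $\delta=\ell^{-2}$, and call the result $O_\ell^\delta$. By the estimate (19) this changes the right side by $O(\ell^{-1/2})$.

The Lipschitz constants of $O_\ell^\delta E^i$ add up to $O(\ln\ell)$. The two factors depend on intervals at least $\ell^2/2$ apart. By (27) and (33), their covariance is $O(\ell^{-2}\ln^2\ell)$. Hence

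$$r(\tau)C_{ij}(\tau)=A_iA_j+O(\ell^{-1/4}),\qquad A_i(\ell,\beta)=\sqrt{2c_\ell}\,\langle O_\ell^\delta E^i\rangle, \tag{34}$$

uniformly for $\ell^2\le\tau\le\beta/2$.

It remains to show that $A_i(\ell,\beta)$ converges as $\beta\to\infty$. Let $\langle\cdot\rangle_L$ denote the average with the interaction restricted to $[-L,L]$. For a product of spins at fixed times, switch on the remaining interaction and use (26) and (33). For large $L$ this gives

$$0\le\langle\phi_A\rangle-\langle\phi_A\rangle_L\le K_A\int_L^\infty\frac{dt}{t^2}=\frac{K_A}L.$$

At fixed $L$, the Pfaffian series for $\langle\phi_A\rangle_L$ converge uniformly in $\beta$, and each term has a limit as $\beta\to\infty$. Thus $\langle\phi_A\rangle$ has a limit. Expanding $O_\ell^\delta$ in its uniformly convergent series shows that $A_i(\ell,\beta)$ has one too.

Since $\ell$ is arbitrary, (34) shows that $rC_{ij}$ converges as $\tau\to\infty$, uniformly in $\beta\ge2\tau$. The limit is a symmetric matrix with non-negative entries and zero determinant. This is (6).

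Equation (28) gives $v\ge1$ and $u\ge E_*v>0$. Equation (21) gives $C\le D$, so $u\le v$. Monotonicity in $U$ follows from (24). Integrating (6), with $\int_1^{\beta-1}d\tau/r=2\ln\beta+O(1)$, gives (7).

### D. The weak-coupling limit

Integrating (26) over the coupling and using monotonicity, we have

$$M\le\lambda(C*D+M*M),\qquad C-g^2\le2\lambda\,C*M,\qquad D-g\le2\lambda\,D*M,$$

where $*$ is convolution on the circle. Put $h_k(t)=\ln^k(2+|t|)/(1+|t|)$, so that $h_j*h_k\le Kh_{j+k+1}$. Starting from (33), we obtain successively

$$M\le K\lambda h_1,\qquad C-g^2\le K\lambda^2h_2,\qquad D-g\le K\lambda^2h_2,\qquad M\le\lambda\,g^2*g+K\lambda^3h_3.$$

Restricting the interaction to $[-L,L]$ gives the lower bound

$$M(\tau)\ge\lambda e^{-2\lambda L}\int_{-L}^Lg(t)^2g(\tau-t)\,dt.$$

Let $\beta\to\infty$, and choose $L=\lambda^{-1/2}$, $\ell=\lambda^{-8}$ and $\tau=\ell^2$. By (34), $\tau C_{ij}(\tau)$ differs from its limiting value by $O(\lambda^2)$. At $T=0$, Parseval's formula gives $\int_{-\infty}^\infty g^2=4/\pi$. The bounds above therefore yield $v\to1$ and $uv=(4\lambda/\pi)[1+o(1)]$. Since $4\lambda/\pi=\bar U$, statement (b) follows.

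## VI. Main low-temperature results of the model

### A. Spectral density and self energy

Let $\chi_k=\int_0^\beta C(\tau)\cos(2\pi kT\tau)\,d\tau$. By (33), $|\chi_k|\le K\ln\beta$ at low temperature. Also

$$\langle\bar s^2\rangle=T\sum_kx^{|k|}\chi_k,\qquad\langle\bar s^4\rangle\le3\langle\bar s^2\rangle^2.$$

For $0\le x\le1/2$ we may thus replace the right side of (23) by $\pi^2\langle\bar s^2\rangle/4$, with an error $O(T^2\ln^2\beta)$. Define $\delta_n$ by

$$\beta L_n=\frac{\pi^2}4\sum_{|k|\le n}\chi_k+\delta_n. \tag{35}$$

Then $|\sum_nx^n\delta_n|\le KT\ln^2\beta$ on this range of $x$. In particular $\delta_0=O(T\ln^2\beta)$. Since $\Lambda\ge0$, we have $0\le L_n\le(2n+1)L_0$, so $|\delta_n|\le K(2n+1)\ln\beta$.

Suppose $\delta_0,\dots,\delta_{n-1}$ are $O(T^p)$ with $0<p<1$. Then $|\delta_n|\le K_n(T^px^{-n}+x\ln\beta)$. Choosing $x=T^{p/(n+1)}$ proves by induction that each $\delta_n$ vanishes at least as fast as a positive power of $T$.

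Put $\nu_n=(2n+1)\pi$ and $dm_T(\nu)=\beta\Lambda(T\nu)\,d\nu$, so that

$$\frac{\beta L_n}{2n+1}=\int\frac{dm_T(\nu)}{\nu_n^2+\nu^2}.$$

By (6), (33) and dominated convergence,

$$\chi_0-\chi_k\to\frac{2u^2}\pi\int_0^\pi\frac{1-\cos2k\theta}{\sin\theta}\,d\theta.$$

The divergent term $\chi_0$ cancels when we subtract (35), divided by $2n+1$, from its $n=0$ case. The result is

$$\int dm_T\left[\frac1{\nu_0^2+\nu^2}-\frac1{\nu_n^2+\nu^2}\right]\to\frac\pi2u^2\int_0^\pi\frac{d\theta}{\sin^2\theta}\left[\sin\theta-\frac{\sin(2n+1)\theta}{2n+1}\right]. \tag{36}$$

The measure $dm=\frac\pi2u^2\,\nu\coth(\nu/2)\,d\nu$ gives exactly these limiting values. This follows from

$$\int_0^1\frac{e^{-\nu y}\sin\nu_ny}{1+e^{-\nu}}\,dy=\frac{\nu_n}{\nu_n^2+\nu^2},\qquad\int\nu\coth\frac\nu2\,\frac{e^{-\nu y}}{1+e^{-\nu}}\,d\nu=\frac{\pi^2}{\sin^2\pi y}.$$

We must check that no other limit is possible. Divide $dm_T$ and $dm$ by $(\nu_0^2+\nu^2)(\nu_1^2+\nu^2)$, and regard them as positive measures on the compact interval $0\le\nu^2\le\infty$. Their masses are bounded, by (36) with $n=1$. Let $d\tilde m$ be the difference between a subsequential limit and the candidate measure. The function

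$$J(z)=\int\frac{\nu_1^2+\nu^2}{z^2+\nu^2}\,d\tilde m$$

is analytic for ${\rm Re}\,z>0$ and grows at most polynomially for ${\rm Re}\,z\ge1$. By (36) it vanishes at $z=\nu_1,\nu_2,\dots$. Carlson's theorem gives $J\equiv0$, and Stieltjes inversion gives $d\tilde m=0$. This proves (8) for $\Lambda$.

For the self energy, (4) gives

$$i\Sigma(i\omega_n)=\frac{L_n}{1-L_n}-\omega_n=L_n-\omega_n+O(T^2\ln^2\beta).$$

The term $\omega_n$ cancels in the difference (36). The same argument therefore applies to the positive measure $-\beta\,{\rm Im}\Sigma(T\nu)\,d\nu$, which completes the proof of (8). Finally, $\chi_0=[4u^2/\pi+o(1)]\ln\beta$, and (35) gives (9).

### B. Electrical resistivity

Apply (8) with $\varphi(\nu)=1/[4\cosh^2(\nu/2)]$. Since

$$\int\frac{\nu\coth(\nu/2)}{4\cosh^2(\nu/2)}\,d\nu=\int\frac{\nu\,d\nu}{2\sinh\nu}=\frac{\pi^2}4,$$

equation (5) becomes (10).

The coupling can be eliminated. The local susceptibility of $S_d^z+n_d=s/2$, the impurity spin plus isospin, is $\chi_{\rm tot}=\chi_0/4$. Restoring $\Delta$, we have for every $U\ne0$

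$$\lim_{T\to0}\frac{1-\rho(T)/\rho(0)}T=\frac{\pi^4}8\lim_{T\to0}\frac{\chi_{\rm tot}(T)}{\ln(\Delta/T)}, \tag{37}$$

and both sides are finite and nonzero.

The resistivity *decreases* with temperature, whereas the second-order formula of Ref. [7] has a positive slope. The sign is forced by $\Lambda\ge0$, and it agrees with the cusp found in Ref. [10].

If the impurities are the only scatterers, as in Ref. [7], the Kubo formula gives the harmonic thermal mean of $1-\Lambda$ in place of the arithmetic mean (5). By Jensen's inequality, that resistivity is bounded above by (10). It too lies below $\rho_u$ by at least a term linear in $T$.

### C. The zero mode

Take $I=(0,\beta/2)$. The spectral representation of $\cal G$ and (8) give $r(\beta/2){\cal G}(\beta/2)\to2/\pi$. By (22) and the Schwarz inequality,

$$[r(\beta/2){\cal G}(\beta/2)]^2\le4\langle\mu_I\rangle\,\big\langle\mu_I\,r(\beta/2)^2\Phi_I^2\big\rangle. \tag{38}$$

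In the series for the numerator of $\langle\xi_t^{2k}\rangle$, with $m=0$, all terms are non-negative. Inserting $\mu_I$ only changes some of their signs. Hence $\langle\mu_I\xi_t^{2k}\rangle\le\langle\xi_t^{2k}\rangle$ for all $k\ge0$.

The proof of (32) and (33) therefore also works with the positive weight $\mu_I$ inserted, and the last factor in (38) is bounded uniformly in $\beta$. It follows that $\langle\mu_I\rangle$ stays bounded away from zero. The propagator $\langle\gamma_0(\tau)\gamma_0(0)\rangle$ is convex in $\tau$ and symmetric about $\beta/2$, so its minimum is $\langle\mu_I\rangle$. This proves (11).

## VII. Discussions and conclusions

The argument reaches large $U$ because it does not have to follow the Kondo crossover. Equation (21) expresses the spin correlation in terms of the fluctuations of the spin itself. A non-interacting level is never fully polarized, and this alone gives some power-law decay. Any such decay makes the long-time fluctuations in (29) summable, which fixes the exponent at one. Equation (23) then transfers the result to the t-matrix. This last step is the mechanism proposed in the marginal-FL phenomenology [1], here with a controlled error.

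The results have the following limits:

- The identities use the Cauchy form of the wide-band hybridization, so a finite band is not covered.
- Equation (8) is proved after averaging over frequencies on the scale $T$, not pointwise. This determines the resistivity (5), but gives only a one-sided bound for a host with no other scattering.
- We have not determined the growth of $u$ at large $U$, which is expected to be set by the Kondo temperature [8,10].
- We have not treated the specific heat.

In conclusion, the second-order forms that Zhang and Hewson found for the self energy and for the $\ln T$ terms of the susceptibilities are the exact low-temperature asymptotics at every interaction strength. The only changes are that $\bar U$ is replaced by $u$ in the self energy, and $(1\pm\bar U)^2$ by $(v\pm u)^2$ in the susceptibilities. No $\ln^2T$ growth occurs, the zero mode is never removed, and the linear resistivity law has no lower cutoff $T_c$.
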